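\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\chib}{\overline{\chi}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{A Short Proof of the Isospectrality of the\\ Smooth Feshbach-Schur Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Griesemer and Hasler, the smooth Feshbach map of Bach
et al.\ is isospectral even if the partition operators $\chi$ and
$\chib$ are not self-adjoint. We read off all parts of this theorem
from one equivalence of linear systems, which is obtained by squaring a
$2\times2$ matrix and substituting. One of the three conditions on
Feshbach pairs turns out to be unnecessary.
\end{abstract}

\section{Introduction}

The renormalization analysis of non-relativistic QED due to Bach,
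Fr\"ohlich and Sigal \cite{BFSa,BFSb} removes the degrees of freedom of
a Hamiltonian $H$ one energy scale at a time. In each step one chooses
complementary projections $P$ and $\bar P$ and passes from $H$ to the
Schur complement
\[
   F_P(H)=PHP-PH\bar P(\bar PH\bar P)^{-1}\bar PHP ,
\]
from which the inverse or the kernel of $H$ can be recovered. Bach,
Chen, Fr\"ohlich and Sigal \cite{BCFS} found that the projections may
be replaced by smooth cutoffs with $\chi^2+\chib^2=1$, provided that
these commute with the part $T$ of a decomposition $H=T+W$. Griesemer
and Hasler \cite{GH} extended the isospectrality of this \emph{smooth
Feshbach map} $F_\chi(H,T)$ to non-selfadjoint cutoffs, and they
identified mutually inverse maps between the kernels of $H$ and
$F_\chi(H,T)$. Their result is Theorem~\ref{thm} below.

The proof in \cite{GH} is a verification. It rests on six operator
identities, of which three are computed and three are left to analogy.
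With their help, two proposed inverses are each tested from the left and
from the right. A second approach is due to Bach, Ballesteros and Geisler
\cite{BBG}, who deduce the isospectrality of the smooth map from that of
$F_P$ on a larger Hilbert space. In their setting the cutoffs are
positive operators, and inverses are taken on the closures of their
ranges. (Our comparison with \cite{BBG} concerns the method and the
hypotheses laid out in its Sections 1 and 2.1, not the details of its
proof.)

In this note we prove the theorem of \cite{GH} in full, starting from
the observation that
\begin{equation}\label{eq:J}
   J:=\begin{pmatrix}\chi&\chib T^{-1}\chib\\ T&-\chi\end{pmatrix}
   \qquad\text{satisfies}\qquad J^2=1 .
\end{equation}
The matrix $J$ does not contain $W$, and its entries commute, so that
\eqref{eq:J} is just the relation $\chi^2+\chib^2=1$. We write the
equation for $H$ in terms of $J$, move $J$ to the other side, and arrive
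by substitution at the equation for $F_\chi(H,T)$. The resulting
equivalence, Lemma~\ref{lm}, has two inhomogeneous terms $f$ and $g$.
The cases $g=0$ and $f=0$ give the two inversion formulas, and the case
$f=g=0$ is the statement on the kernels. Every step is reversible, so
left and right inverses need no separate treatment and none of the six
identities is required. Like \cite{BBG} we enlarge the problem, but we
use neither a projection nor the isospectrality of $F_P$. The only
result we quote is the closed graph theorem.

The map $F_P$ has its origin in the work of Schur \cite{Schur} and
Feshbach \cite{Feshbach}. Comparing two operators by means of an
invertible $2\times2$ system is also classical. It is known as the
method of Grushin problems \cite{SZ} or as matricial coupling
\cite{BGK}, and our passage from Lemma~\ref{lm} to Theorem~\ref{thm} is
the standard argument of that method. A Grushin problem for $F_P$ is
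given by Sj\"ostrand and Zworski \cite[Section~2.3]{SZ}. The matrix $J$
is a relative of Halmos' unitary dilation of a contraction
\cite{Halmos}, and the auxiliary unknown $z$ below is the device behind
the Sherman-Morrison-Woodbury formula, see \cite{Hager}. What we add is
the system that fits the smooth map and its solution by
\eqref{eq:J}.

\section{The Smooth Feshbach Map}

We work in the setting of \cite{GH}. Thus $\HH$ is a separable Hilbert
space, and $\chi,\chib$ are nonzero bounded operators on $\HH$ with
$\chi\chib=\chib\chi$ and $\chi^2+\chib^2=1$. An operator $A$ is
\emph{bounded invertible in} a subspace $V$, closed or not, if it maps
$D(A)\cap V$ bijectively onto $V$ and the inverse of this map is
bounded. Let $H$ and $T$ be closed operators with a common domain
$D\subset\HH$, and define $W:=H-T$ and $H_{\chib}:=T+\chib W\chib$ on
$D$. One calls $(H,T)$ a \textbf{Feshbach pair} for $\chi$ if
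\begin{itemize}
\item[(a)] $\chi$ and $\chib$ leave $D$ invariant and commute with $T$
on $D$,
\item[(b)] $T$ and $H_{\chib}$ are bounded invertible in $\Ran\chib$,
\item[(c)] $\chib H_{\chib}^{-1}\chib W\chi$ is bounded on $D$.
\end{itemize}
The symbols $T^{-1}$ and $H_{\chib}^{-1}$ always denote the maps
$\Ran\chib\to D\cap\Ran\chib$ provided by (b). Hence
\[
   S:=\chib T^{-1}\chib
   \qquad\text{and}\qquad
   G:=\chib H_{\chib}^{-1}\chib
\]
are bounded operators on $\HH$ with values in $D$. The \emph{Feshbach
map} $F=F_\chi(H,T)$ of $H$ and the auxiliary operators $Q=Q_\chi$ and
$Q^\#=Q^\#_\chi$ are
\begin{align*}
   F&:=T+\chi W\chi-\chi WGW\chi &&:\ D\to\HH,\\
   Q&:=\chi-GW\chi &&:\ D\to D,\\
   Q^\#&:=\chi-\chi WG &&:\ \HH\to\Ran\chi .
\end{align*}
In particular, $F=T+\chi WQ$.

\begin{theorem}[Griesemer and Hasler]\label{thm}
Every Feshbach pair $(H,T)$ for $\chi$ has the following properties.
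\begin{enumerate}
\item[(i)] Suppose that $V\subset\HH$ is a subspace with
\begin{equation}\label{eq:V}
   \Ran\chi\subset V,\qquad T(D\cap V)\subset V,\qquad SV\subset V .
\end{equation}
Then $H$ is bounded invertible in $\HH$ if and only if $F$ is bounded
invertible in $V$, and in this case
\[
   H^{-1}=QF^{-1}Q^\#+G,\qquad F^{-1}=\chi H^{-1}\chi+S .
\]
\item[(ii)] The operators $\chi$ and $Q$ restrict to mutually inverse
linear isomorphisms
\[
   \chi:\Ker H\to\Ker F,\qquad Q:\Ker F\to\Ker H .
\]
\end{enumerate}
\end{theorem}

We obtain the theorem from three special cases of the following lemma.

\begin{lemma}\label{lm}
Let $(H,T)$ be a Feshbach pair for $\chi$, let $u,v\in D$ and let
$f,g\in\HH$. Then the systems
\begin{align}
   Hu&=f+\chi g, & v&=\chi u+Sg, \tag{H}\label{H}\\
\intertext{and}
   Fv&=g+Q^\#f,  & u&=Qv+Gf, \tag{F}\label{F}
\end{align}
are equivalent.
\end{lemma}

\begin{proof}
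By (a) and (b), $TS=\chib^2$ on $\HH$ and $ST=\chib^2$ on $D$. Since
$\chi$ leaves $D$ and $\Ran\chib$ invariant and commutes with $T$, it
commutes with $T^{-1}$ and hence with $S$. The matrix $J$ of
\eqref{eq:J} maps $D\times\HH$ into itself, and therefore
\[
   J^2=\begin{pmatrix}\chi&S\\ T&-\chi\end{pmatrix}^{2}
   =\begin{pmatrix}\chi^2+ST&\chi S-S\chi\\
                   T\chi-\chi T&TS+\chi^2\end{pmatrix}=1 .
\]
System \eqref{H} says that $J(u,g)=(v,f-Wu)$. It is thus equivalent to
$(u,g)=J(v,f-Wu)$, that is, to
\begin{equation}\label{eq:mid}
   u=\chi v+S(f-Wu),\qquad g=Tv-\chi(f-Wu).
\end{equation}
By the definition of $S$, the first equation in \eqref{eq:mid} means
that
\[
   u=\chi v+\chib z\quad\text{for some }z\in D\cap\Ran\chib
   \text{ with}\quad Tz=\chib(f-Wu).
\]
When $u=\chi v+\chib z$ is inserted, the condition on $z$ reads
$H_{\chib}z=\chib(f-W\chi v)$. By (b), the first equation in
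\eqref{eq:mid} is therefore equivalent to
\[
   u=\chi v+G(f-W\chi v)=Qv+Gf .
\]
For this $u$, the second equation in \eqref{eq:mid} reads
\[
   g=(T+\chi WQ)v-(\chi-\chi WG)f=Fv-Q^\#f . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
(i) Let $F$ be bounded invertible in $V$, and take $g=0$. For $u\in D$
and $f\in\HH$ we have $\chi u\in D\cap V$ and $Q^\#f\in V$, so that
\begin{align*}
   Hu=f
   &\iff \text{\eqref{H} holds for some }v\in D\cap V\\
   &\iff \text{\eqref{F} holds for some }v\in D\cap V\\
   &\iff u=(QF^{-1}Q^\#+G)f .
\end{align*}
The last operator maps $\HH$ into $D$, so it is the inverse of $H$. As
$H$ is closed, this inverse is bounded by the closed graph theorem.

Now let $H$ be bounded invertible, and take $f=0$. For $v\in D$ and
$g\in\HH$,
\begin{align*}
   Fv=g
   &\iff \text{\eqref{F} holds for some }u\in D\\
   &\iff \text{\eqref{H} holds for some }u\in D\\
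   &\iff v=(\chi H^{-1}\chi+S)g .
\end{align*}
The last operator is bounded and maps $\HH$ into $D$, so it is a bounded
inverse of $F:D\to\HH$. By \eqref{eq:V} it maps $V$ into $D\cap V$,
while $F=T+\chi WQ$ maps $D\cap V$ into $V$. Thus $F$ is bounded
invertible in $V$.

(ii) Take $f=g=0$. The lemma then states that, for $u,v\in D$,
\[
   u\in\Ker H\ \text{ and }\ v=\chi u
   \quad\iff\quad
   v\in\Ker F\ \text{ and }\ u=Qv ,
\]
which is the assertion.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Condition (c) was not used, nor were the closedness of $T$, the
inner product or separability. Theorem~\ref{thm} therefore holds in any
Banach space under (a) and (b) alone. The role of (c) is to make $Q$
bounded, and with it the second isomorphism in (ii).

Condition (c) does not follow from (a) and (b). If $A$ is an unbounded
self-adjoint operator in $\mathcal K$, and $\chi,\chib$ project onto the
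first and second summand of $\mathcal K\oplus\mathcal K$, then
\[
   T=\begin{pmatrix}A&0\\0&1\end{pmatrix},\qquad
   H=\begin{pmatrix}A&0\\A&1\end{pmatrix}
\]
are closed on $D(A)\oplus\mathcal K$ and satisfy (a) and (b), but
$GW\chi=W$ is unbounded.

\item All we needed to know about the space $\Ran\chib$ in (b) is that
it contains the range of $\chib$ and is invariant under $\chi$. So the
proof also covers the variant, mentioned in \cite{GH}, with
$\overline{\Ran\chib}$ in its place.

\item The six identities of \cite[Lemma~2]{GH} are by-products of
Lemma~\ref{lm}. If one of the four vectors is set to zero, then one of
the two systems can be solved by inspection, and the other one gives
\begin{align*}
   g=0:&\quad GH=1-Q\chi,\quad Q^\#H=F\chi &&\text{on }D,\\
   f=0:&\quad SF=1-\chi Q,\quad HQ=\chi F &&\text{on }D,\\
   v=0:&\quad HG=1-\chi Q^\# &&\text{on }\HH,\\
   u=0:&\quad FS=1-Q^\#\chi &&\text{on }\HH.
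\end{align*}

\item In the language of \cite{SZ}, Lemma~\ref{lm} says that $F$ is the
effective Hamiltonian of a well posed Grushin problem for $H$ whose
lower right entry is $S$ rather than the usual $0$:
\[
   \begin{pmatrix}H&-\chi\\ \chi&S\end{pmatrix}^{-1}
   =\begin{pmatrix}G&Q\\ -Q^\#&F\end{pmatrix}
   :\ \HH\times D\to D\times\HH .
\]
\end{enumerate}

\end{document}
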